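\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\def\C{{\mathcal C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\diam{\operatorname{diam}}

\title{Handlebody subgroups that generate the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Minsky asked when the two handlebody subgroups of a Heegaard splitting generate their amalgam. For every $g\ge2$ and $n\ge2$ we construct a splitting of genus $g$ and distance exactly $n$ whose handlebody subgroups meet only in the center and generate the whole mapping class group. Regluing by any non-zero power of a certain Dehn twist preserves the distance and the intersection, and turns the generated group into the amalgam.
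\end{abstract}

\section{Introduction}

Let $M=V_+\cup_SV_-$ be a Heegaard splitting of a closed orientable $3$-manifold, with $S$ of genus $g\ge2$. The mapping classes of $S$ that extend over $V_\pm$ form the {\it handlebody subgroup} $\Gamma_\pm<MCG(S)$. The following problem is due to Minsky \cite[Question 5.2]{G}.

\begin{question}\label{question}
For which splittings is the natural map
$\Gamma_+*_{\Gamma_+\cap\Gamma_-}\Gamma_-\to\langle\Gamma_+,\Gamma_-\rangle$
an isomorphism?
\end{question}

Write $D_\pm$ for the set of meridians of $V_\pm$, viewed in the curve graph $\C(S)$. The {\it distance} of the splitting is $d(D_+,D_-)$ \cite{H}. The intersection $\Gamma_+\cap\Gamma_-$ is finite when the distance is at least $4$ \cite{N,J}. It always contains the center $Z$ of $MCG(S)$, which is trivial for $g\ge3$ and has order two for $g=2$.

Bestvina and Fujiwara \cite[Theorem 5.1]{BF2} showed that large distance does not force the amalgam. In each of the genera $5,9,13,\dots$ they found splittings of arbitrarily large distance for which $\Gamma_+\cap\Gamma_-=1$, while an involution in $\Gamma_+$ commutes with an involution in $\Gamma_-$. They do not determine the group $\langle\Gamma_+,\Gamma_-\rangle$, and we know of no later improvement of their result.

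Our main theorem covers every genus, prescribes the distance, and identifies the group. We write $T_\gamma$ for the Dehn twist about $\gamma$.

\vskip 0.4cm
\noindent{\bf Theorem \ref{main}.}
{\it For every $g\ge2$ and $n\ge2$ there are a Heegaard splitting $V_+\cup_SV_-$ of genus $g$ and a curve $\gamma\subset S$ with the following properties. For $k\in\Z$, let $D_+(k)$ and $\Gamma_+(k)$ be the set of meridians and the handlebody subgroup of $T_\gamma^kV_+$.
\begin{enumerate}[(1)]
\item For all $k$ we have $d(D_+(k),D_-)=n$ and $\Gamma_+(k)\cap\Gamma_-=Z$.
\item For $k=0$ we have $\langle\Gamma_+,\Gamma_-\rangle=MCG(S)$.
\item For all $k\ne0$ we have $\langle\Gamma_+(k),\Gamma_-\rangle=\Gamma_+(k)*_Z\Gamma_-$.
\end{enumerate}}
\vskip 0.2cm

In (2) the intersection is as small as possible and the generated group is as large as possible. Since $MCG(S)$ has property FA \cite{CV}, this group is not even abstractly a non-trivial amalgam. The range $n\ge2$ is optimal: at distance at most $1$ the intersection is infinite, and at distance $1$ the amalgam never occurs (Proposition \ref{low}). We do not give a necessary and sufficient condition in Question \ref{question}. The theorem shows that no such condition can be stated in terms of the genus, the distance and $\Gamma_+\cap\Gamma_-$, and that this remains so in each fixed genus and each fixed distance $n\ge2$.

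Part (2) should be compared with a theorem of Bowditch, Ohshika and Sakuma \cite{OS}: the subgroups of $\Gamma_\pm$ that act trivially on $\pi_1(V_\pm)$, up to conjugation, generate their free product whenever the distance is large. The difference is caused by torsion, as explained in \cite[Section 3]{BF2}.

To explain the construction we first give an example of distance zero (Section \ref{zero}). There a single involution $a\in\Gamma_+$ generates $MCG(S)$ together with $\Gamma_-$. We then move $V_+$ away from $V_-$ by mapping classes that normalize $\langle a\rangle Z$ (Section \ref{proof}). The idea of moving a handlebody while keeping a finite symmetry comes from \cite{BF2}, where both handlebodies are symmetric. We need a symmetry on one side only. We increase the distance one unit at a time with large subsurface projections, following Ido, Jang and Kobayashi \cite{IJK1,IJK2}, but we do so equivariantly. Large projections were used to bound $\Gamma_+\cap\Gamma_-$ by Zou and Qiu \cite{ZQ}.

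\section{Preliminaries}

Throughout, $S$ is a closed oriented surface of genus $g\ge2$, and $G=MCG(S)$ is its group of orientation preserving mapping classes. Curves are essential, simple and closed, and are usually taken up to isotopy. For $g=2$ the center $Z$ is generated by the hyperelliptic involution $\iota$, which fixes every curve and reverses the orientation of every non-separating one. See \cite{FM} for background.

A handlebody $V$ comes with an identification $\partial V=S$. Its set of meridians is $D(V)$, and its handlebody subgroup $\Gamma(V)$ is the stabilizer of $D(V)$ in $G$. In particular $Z<\Gamma(V)$. For $h\in G$, the handlebody $hV$ has meridians $hD(V)$. We need a special case of \cite[Theorem 1]{Mc}.

\begin{thm}[McCullough]\label{twist}
If $T_x^p\in\Gamma(V)$ for some $p\ne0$, then $x\in D(V)$.
\end{thm}

Let $x$ be a non-separating curve, and let $S_x=S-x$, a surface with two punctures. Every curve $y\ne x$ has a non-empty subsurface projection $\pi_x(y)\subset\C(S_x)$ \cite{MM2}. Put $d_x(y,z)=\diam(\pi_x(y)\cup\pi_x(z))$. If $y$ and $z$ are joined by a path of length $\ell\ge0$ in $\C(S)$ that avoids $x$, then
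\begin{equation}\label{lip}
d_x(y,z)\le3\ell+3
\end{equation}
(see \cite[Section 4]{MS}). For distinct non-separating curves $x,y$, the surfaces $S_x$ and $S_y$ overlap, even if $x$ and $y$ are disjoint. So the Behrstock inequality \cite{Be,Ma} gives a constant $\theta$ such that
\begin{equation}\label{beh}
\min\{d_x(y,z),\,d_y(x,z)\}\le\theta\qquad\text{for every curve }z\ne x,y.
\end{equation}

\begin{lemma}[cf.\ \cite{IJK1}]\label{through}
Let $Y,Y'$ be non-empty sets of curves that do not contain $x$, and put $\ell=d(Y,x)+d(x,Y')$. If $d_x(y,z)>3\ell+3$ for all $y\in Y$ and $z\in Y'$, then $d(Y,Y')=\ell$.
\end{lemma}

\begin{proof}
A shortest path from $Y$ to $Y'$ has length at most $\ell$. By \eqref{lip} it passes through $x$, so its length is at least $\ell$.
\end{proof}

We call a non-separating curve $x$ {\it tame} for $V$ if $x\notin D(V)$ and $\pi_x(D(V))$ is bounded. The next statement is the compressible case of \cite[Theorem 1.1]{MS}, applied to the subsurface $S_x$.

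\begin{thm}[Masur--Schleimer]\label{holes}
Let $x\notin D(V)$ be non-separating and disjoint from some meridian. If $x$ is not tame for $V$, then there are two meridians disjoint from $x$ that fill $S_x$.
\end{thm}

Let $G_x$ be the stabilizer of $x$ in $G$. The natural map $G_x\to MCG(S_x)$, written $h\mapsto\bar h$, has kernel $\langle T_x\rangle$, and $T_x$ is central in $G_x$. The graph $\C(S_x)$ is $\delta$-hyperbolic \cite{MM1}, and $MCG(S_x)$ acts on it acylindrically \cite{Bo}.

Suppose $f\in G_x$ is pseudo-Anosov on $S_x$. It acts hyperbolically on $\C(S_x)$, with attracting and repelling points $\lambda^+,\lambda^-$ at infinity. These are joined by an invariant quasi-geodesic $axis(f)$ whose constants depend only on $g$. Let $E(f)<MCG(S_x)$ be the stabilizer of $\lambda^+$. We use two standard facts; see \cite[Propositions 6 and 11]{BF1} and \cite[Section 6]{DGO}.

\begin{enumerate}[(P1)]
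\item $E(f)$ is also the stabilizer of $\lambda^-$, and it contains $\langle\bar f\rangle$ with finite index. Its elements with bounded orbits in $\C(S_x)$ form a finite normal subgroup $K(f)$. They move each point of $axis(f)$ by at most a constant that depends only on $g$.
\item For every $C$ there is $L=L(f,C)$ such that an element of $MCG(S_x)$ lies in $E(f)$ whenever it moves two points of $axis(f)$, at distance at least $L$ from each other, by at most $C$ each.
\end{enumerate}

\section{Wandering sets of curves}

The lemma in this section will give both the intersection in Theorem \ref{main}(1) and the amalgam in (3). The use of \eqref{beh} for ping-pong follows \cite{Ma,CLM}.

Fix a non-separating curve $x$, an element $f\in G_x$ that is pseudo-Anosov on $S_x$, and a point $o\in axis(f)$. Using the Gromov product in $\C(S_x)$, define sets of curves on $S$ by
$$U^\pm_R=\{y\ne x\mid (v\cdot\lambda^\pm)_o>R\ \text{ for all }v\in\pi_x(y)\}.$$
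They are non-empty, and their projections lie at distance more than $R$ from $o$. Each $\pi_x(y)$ has diameter at most $3$, so the north-south dynamics of $f$ gives the following.

\begin{enumerate}[(P1)]
\setcounter{enumi}{2}
\item Given $R$, for all large $N$ the map $f^N$ sends every curve outside $U_R^-\cup\{x\}$ into $U_R^+$.
\end{enumerate}

\begin{lemma}\label{wander}
For every $P>0$ there is $R_0$ with the following property. Let $V$ be a handlebody such that
\begin{enumerate}[(a)]
\item $1\le d(x,D(V))\le P$, and $\pi_x(D(V))$ lies within distance $P$ of $o$;
\item every $h\in\Gamma(V)\cap G_x$ with $\bar h\in K(f)$ belongs to $Z$.
\end{enumerate}
Let $R\ge R_0$, and let $U$ be $U^+_R$ or $U^-_R$. Then
$$hU\cap(U\cup\{x\})=\emptyset\qquad\text{for all }h\in\Gamma(V)-Z.$$
\end{lemma}

\begin{proof}
Put $D=D(V)$, and suppose first that $h\in\Gamma(V)$ and $hx\ne x$. Since $d(hx,D)=d(x,D)$, a shortest path from $hx$ to $D$ avoids $x$. By \eqref{lip} and (a),
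\begin{equation}\label{orbit}
\pi_x(hx)\text{ lies within distance }4P+3\text{ of }o.
\end{equation}

Take $R>4P+3+\theta$. Let $h\in\Gamma(V)$ and $y\in U$ satisfy $hy\in U\cup\{x\}$. We must show that $h\in Z$. Applying \eqref{orbit} to $h^{-1}$ shows that $y\ne h^{-1}x$. Hence $hy\in U$.

If $hx\ne x$, then \eqref{orbit} gives $d_x(h^{-1}x,y)>\theta$. By \eqref{beh} we get $d_{h^{-1}x}(x,y)\le\theta$, that is, $d_x(hx,hy)\le\theta$. So $\pi_x(hy)$ lies within $4P+3+\theta$ of $o$, contrary to $hy\in U$.

Therefore $h\in G_x$. It preserves the bounded set $\pi_x(D)$, so it has bounded orbits in $\C(S_x)$, and $d(o,ho)\le2P$. Choose $v\in\pi_x(y)$, so that $hv\in\pi_x(hy)$. Let $p$ be a point of $axis(f)$ at distance about $R/2$ from $o$, toward the endpoint used to define $U$. Both $[o,v]$ and $[o,hv]$ pass within a distance of $p$ that depends only on $g$. Then $hp$ is equally close to $[ho,hv]$, which lies in the $(2P+\delta)$-neighborhood of $[o,hv]$. So $p$ and $hp$ are both close to $[o,hv]$, and their distances from $o$ differ by at most $2P$. It follows that $d(p,hp)$ is bounded in terms of $g$ and $P$.

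If $R$ is large in terms of $f$ and $P$, then (P2), applied to $o$ and $p$, gives $\bar h\in E(f)$. By (P1) we have $\bar h\in K(f)$, and by (b) we have $h\in Z$.
\end{proof}

\section{Example of distance zero}\label{zero}

We start from the observation that a single twist can enlarge a handlebody subgroup to all of $G$. Lickorish's generators are used in a similar way for the splitting of $S^3$ in \cite[Example 5.1]{KS}.

\begin{lemma}\label{primitive}
If a curve $y$ meets some meridian of $V$ transversely in one point, then $\langle\Gamma(V),T_y\rangle=G$.
\end{lemma}

\begin{proof}
Call such curves primitive. A regular neighborhood of the union of $y$ and the meridian disk is a solid torus with longitude $y$. A disk separates it from a handlebody of genus $g-1$. Any two such decompositions are related by an orientation preserving homeomorphism, so $\Gamma(V)$ acts transitively on primitive curves. Thus $\langle\Gamma(V),T_y\rangle$ contains the twists about all primitive curves, as well as those about all meridians. Of Lickorish's $3g-1$ curves on the boundary of the standard handlebody, $2g-1$ are meridians and the other $g$ are primitive. Their twists generate $G$ \cite[Chapter 4]{FM}.
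\end{proof}

The following model is used in the rest of the paper. Let $F$ be the annulus $(\R/g\Z)\times[-1,1]$ with open round disks $B_1,\dots,B_{g-1}$ removed, where $B_i$ has center $(i,0)$ and radius $1/4$. Let $V_0$ be the product of $F$ with an interval, with the intervals over $\partial F$ collapsed to points. This is a handlebody of genus $g$. Its boundary $S$ is the double of $F$, made of a {\it front} and a {\it back} copy. The double of an essential arc of $F$ is a meridian.

Let $a$ be the involution of $V_0$ that acts on $F$ by $(s,t)\mapsto(s,-t)$ and flips the interval. It preserves orientation and has $2g-2$ fixed points on $S$, two on each $\partial B_i$. The quotient $S/a$ is a torus, so $a\notin Z$. We name some curves on $S$.
\begin{itemize}
\item $c$ and $c'=a(c)$ are the top and bottom boundary circles of $F$.
\item $e_i=\partial B_i$. It is non-separating, and $a$ maps it to itself reversing its orientation.
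\item $m$ is the double of $\{0\}\times[-1,1]$. It is non-separating, and $a$ maps it to itself preserving its orientation.
\item $b$ is the double of the vertical segment from $B_{g-1}$ up to $c$, and $b'=a(b)$.
\end{itemize}
The curves $m,b,b'$ are disjoint meridians of $V_0$. The curve $c$ meets $m$ and $b$ once each and misses $b'$. Put
$$V_k=T_c^kV_0\qquad(k\in\Z).$$

\begin{prop}\label{base}
We have $a\in\Gamma(V_0)$, and $a\notin\Gamma(V_k)$ for $k\ne0$. Moreover $\langle a,\Gamma(V_1)\rangle=G$.
\end{prop}

\begin{proof}
The first assertion holds by construction. Both $T_c^k(b)$ and $b'=T_c^k(b')$ are meridians of $V_k$. The curve $a(b')=b$ has algebraic intersection number $\pm k$ with $T_c^k(b)$, so it is not a meridian of $V_k$ when $k\neq0$. This gives the second assertion.

The group $\langle a,\Gamma(V_1)\rangle$ contains $aT_{b'}a^{-1}=T_b$, and $b$ meets the meridian $T_c(b)$ of $V_1$ once. Now apply Lemma \ref{primitive}.
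\end{proof}

So $\Gamma(V_0)$ and $\Gamma(V_1)$ generate $G$. The same is true if $V_0$ is replaced by any other handlebody over which $a$ extends.

\section{Example of distance $n$ and proof of the theorem}\label{proof}

We now prove the main result.

\begin{thm}\label{main}
For every $g\ge2$ and $n\ge2$ there are a Heegaard splitting $V_+\cup_SV_-$ of genus $g$ and a curve $\gamma\subset S$ with the following properties. For $k\in\Z$, let $D_+(k)$ and $\Gamma_+(k)$ be the set of meridians and the handlebody subgroup of $T_\gamma^kV_+$.
\begin{enumerate}[(1)]
\item For all $k$ we have $d(D_+(k),D_-)=n$ and $\Gamma_+(k)\cap\Gamma_-=Z$.
\item For $k=0$ we have $\langle\Gamma_+,\Gamma_-\rangle=MCG(S)$.
\item For all $k\ne0$ we have $\langle\Gamma_+(k),\Gamma_-\rangle=\Gamma_+(k)*_Z\Gamma_-$.
\end{enumerate}
\end{thm}

The proof needs pseudo-Anosov elements that commute with $a$ and have no further symmetry (Lemma \ref{rigid}), and tame $a$-invariant curves at every distance from $D(V_1)$ (Lemma \ref{chain}).

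\subsection{Symmetric curves}

Put $A=\langle a\rangle Z$. This is a group of exponent two, and $A-Z=aZ$. We call a curve {\it symmetric} if it is the image of $e_1$ under an element of the normalizer of $A$ in $G$. Symmetric curves are non-separating and $A$-invariant.

\begin{lemma}\label{symmetric}
\begin{enumerate}[(1)]
\item If an element $j\in aZ$ maps a non-separating curve $y$ to itself and reverses its orientation, then $y$ is symmetric.
\item Every symmetric curve is adjacent in $\C(S)$ to another symmetric curve.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Realize $j$ by an isometric involution and $y$ by a geodesic. Then $j$ has $2g-2$ fixed points. For $g\ge3$ this is because $j=a$. For $g=2$ it is because every non-central involution has two fixed points. Exactly two of the fixed points lie on $y$, and $j$ exchanges the sides of $y$.

Remove an invariant annulus around $y$ and cap off with two disks. We obtain an involution of the closed surface of genus $g-1$ that has $2g-4$ fixed points and exchanges the two disks. By Nielsen's classification \cite{Ni}, orientation preserving involutions with the same number of fixed points are conjugate by an orientation preserving homeomorphism. An equivariant isotopy matches the pairs of disks. So there is an equivariant homeomorphism from the complement of an annulus around $e_1$ to the complement of the annulus around $y$. The quotient of either annulus is a disk with two branch points, so this homeomorphism extends equivariantly over the annuli. We get $\varphi\in G$ with $\varphi a\varphi^{-1}=j$ and $\varphi(e_1)=y$, and $\varphi$ normalizes $A$.

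(2) It is enough to treat $e_1$. For $g\ge3$ take $e_2$, which is reversed by $a$. For $g=2$ take $m$, which is reversed by $a\iota$.
\end{proof}

\subsection{Pseudo-Anosov elements with few symmetries}

The next lemma plays the role of \cite[Lemma 5.2]{BF2}. The first part of its proof is a version of a known argument for acylindrical actions; compare \cite[Section 6]{DGO} and \cite[Section 5]{AMS}.

\begin{lemma}\label{rigid}
For every symmetric curve $x$ there is $f\in G_x$ that commutes with $a$, is pseudo-Anosov on $S_x$, and satisfies $K(f)=\bar A$.
\end{lemma}

\begin{proof}
After conjugating by an element of the normalizer of $A$, we may assume $x=e_1$. Let $H$ be the centralizer of $a$ in $G_x$. The complement of an invariant annulus around $x$ is a double cover of a one-holed torus, branched over $2g-4$ points. Lifting a power of a pseudo-Anosov map of this marked torus gives an element of $H$ that is pseudo-Anosov on $S_x$. Among all such elements choose $f$ with $|K(f)|$ minimal. Since $A$ is finite and commutes with $f$, we have $\bar A<K(f)$.

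\medskip\noindent
{\it Claim. $K(f)$ preserves every $a$-invariant multicurve $\mu$ in $S_x$.}

Let $\tau\in H$ be the product of the twists about the components of $\mu$. We show that $\bar\tau$ normalizes $K(f)$. If $\tau\lambda^+=\lambda^-$, then $\tau$ preserves $\{\lambda^+,\lambda^-\}$ by (P1), and this is clear. Otherwise, for large $p$ the element $f_p=f^p\tau f^p\in H$ acts hyperbolically on $\C(S_x)$, and its two fixed points tend to $\lambda^+$ and $\lambda^-$ as $p\to\infty$. Hence, given two points of $axis(f)$, the axis of $f_p$ passes uniformly close to both once $p$ is large. By (P1) for $f_p$ and (P2) for $f$, we get $K(f_p)<K(f)$. Minimality gives $K(f_p)=K(f)$. So both $\bar f$ and $\bar f_p$ normalize $K(f)$, and therefore so does $\bar\tau$.

As $K(f)$ is finite, a non-zero power of $\bar\tau$ centralizes it. A mapping class that commutes with such a power preserves $\mu$. This proves the claim.

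\medskip
Let $h\in K(f)$. By the claim, $h$ preserves $m$ and $c\cup c'$. After multiplying by $\bar a$ if necessary, we have $h(c)=c$.

We may also assume that $h$ preserves the orientation of $m$. For $g=2$, multiply by $\bar\iota$ if necessary. For $g\ge3$ it is automatic. Indeed, $b\cup b'$ is then disjoint from $x$, so $h$ preserves $m\cup b\cup b'$. This multicurve cuts $S_x$ into two pieces, one on each side of $m$, and only one of them contains the punctures. So $h$ preserves each side of $m$, and hence its orientation.

Realize $h$ by an isometry of a hyperbolic metric on $S_x$. It fixes the unique intersection point of the geodesics $c$ and $m$, and the tangent vector to $m$ there. Thus $h=1$, which shows that $K(f)=\bar A$.
\end{proof}

\begin{lemma}\label{conditionb}
Let $x$ and $f$ be as in Lemma \ref{rigid}. If $x\notin D(V)$ and $a\notin\Gamma(V)$, then $V$ satisfies condition (b) of Lemma \ref{wander}.
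\end{lemma}

\begin{proof}
Let $h\in\Gamma(V)\cap G_x$ with $\bar h\in K(f)$. Then $h=T_x^pj$ for some $p\in\Z$ and $j\in A$. So $T_x^{2p}=h^2\in\Gamma(V)$, and $p=0$ by Theorem \ref{twist}. Hence $h\in A\cap\Gamma(V)=Z$.
\end{proof}

\subsection{Tame curves}

\begin{lemma}\label{first}
There is a symmetric curve $x_1$ such that $d(x_1,D(V_k))=1$ for all $k\in\Z$, and such that $\bigcup_k\pi_{x_1}(D(V_k))$ is bounded.
\end{lemma}

\begin{proof}
Cut $V_0$ along the disk bounded by $m$. The result is a handlebody $V'$ of genus $r=g-1$, which is the thickening of a rectangle with holes $B_1,\dots,B_r$. Let $u_1,\dots,u_r$ be the basis of $\pi_1(V')$ in which a loop reads $u_i$ each time it crosses, from right to left, the vertical segment from $B_i$ down to $c'$.

\medskip\noindent
{\it Step 1. There is a symmetric curve $x_1$, disjoint from $c\cup m$, that is not conjugate into a proper free factor of $\pi_1(V')$.}

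For $g=2$ take $x_1=e_1$, which represents a generator of $\pi_1(V')=\Z$.

Suppose $g\ge3$. Draw an arc in the upper half of the rectangle, running from left to right, from the rightmost point of $\partial B_1$ to the leftmost point of $\partial B_r$. Choose it to touch $\partial B_2,\dots,\partial B_{r-1}$ at their top points, and otherwise to have its interior disjoint from $\partial F$ and from the middle line. Lift it to an arc $\rho\subset S$ that starts on the front and changes face at each point of contact. The endpoints of $\rho$ are fixed by $a$. So $y=\rho\cup a(\rho)$ is a simple closed curve, and $a$ reverses it.

The curve $y$ crosses $e_1$ and $e_r$ once each, so it is non-separating. It crosses every other $e_i$ at two points exchanged by $a$. These two crossings have the same sign, since $a$ reverses both $y$ and $e_i$. Orient $y$ along $\rho$. It reads nothing along $\rho$, and it reads $u_{r-1}\cdots u_2$ on the way back.

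Apply $T_{e_i}^{\pm2}$ to $y$ for every $i$, with the sign chosen so that $u_i^2$ is inserted at each crossing with $e_i$. Call the result $x_1$. It is disjoint from $c\cup m$. The twists commute with $a$, so $x_1$ is symmetric by Lemma \ref{symmetric}(1). It represents the cyclically reduced word
$$u_1^2u_2^2\cdots u_r^2\;u_{r-1}^3\cdots u_2^3,$$
which for $r=2$ means $u_1^2u_2^2$.

This cyclic word contains $u_iu_i$ for all $i$, and both $u_iu_{i+1}$ and $u_{i+1}u_i$ for all $i<r$. So its Whitehead graph contains the edges
$$\{u_i,u_i^{-1}\},\qquad\{u_i,u_{i+1}^{-1}\},\qquad\{u_{i+1},u_i^{-1}\}.$$
They form a ladder through all $2r$ vertices. Hence the graph is connected and has no cut vertex. By Whitehead's lemma \cite{St}, a word with such a graph is not conjugate into a proper free factor.

\medskip
It follows from Step 1 that $x_1$ meets every meridian of $V'$. Also $x_1$ is non-trivial in $\pi_1(V')<\pi_1(V_0)$, so $x_1\notin D(V_0)$. As $x_1$ misses $m$, we have $d(x_1,D(V_0))=1$.

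\medskip\noindent
{\it Step 2. Every meridian $z$ of $V_0$ that is disjoint from $x_1$ is disjoint from $m$.}

Put the three curves in minimal position and suppose that $z$ crosses $m$. Arrange that the disks bounded by $z$ and $m$ meet only in arcs. An outermost arc on the disk of $z$ cuts off a disk $\Delta$ properly embedded in $V'$. Let $m^+,m^-$ be the two copies of $m$ on $\partial V'$. We label them so that the arc $\omega=z\cap\partial\Delta$ has both ends on $m^+$.

Since $\partial\Delta$ misses $x_1$, it is inessential in $\partial V'$. So $\omega$ and an arc of $m^+$ bound a disk in $\partial V'$ whose interior misses $m^+$. By minimal position this disk contains $m^-$. Every arc of $z-m$ that starts on $m^-$ stays inside this disk. Again by minimal position it cannot return to $m^-$, so it ends on $m^+$. Counting the ends of $\omega$ as well, we find more endpoints on $m^+$ than on $m^-$. This is impossible, because both numbers equal $|z\cap m|$.

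\medskip
The curve $m$ is essential and non-peripheral in $S_{x_1}$. By Step 2, no two meridians fill $S_{x_1}$. So $x_1$ is tame for $V_0$ by Theorem \ref{holes}.

Finally, $T_c$ fixes $x_1$, so $d(x_1,D(V_k))=1$ for all $k$. It acts on $\C(S_{x_1})$ as an isometry fixing the vertex $c$. Therefore the sets $\pi_{x_1}(D(V_k))=T_c^k\pi_{x_1}(D(V_0))$ all lie in one ball about $c$.
\end{proof}

\begin{lemma}\label{chain}
For every $\ell\ge1$ there is a symmetric curve $x_\ell$ that is tame for $V_1$ and satisfies $d(x_\ell,D(V_1))=\ell$.
\end{lemma}

\begin{proof}
Lemma \ref{first} is the case $\ell=1$. Given $x_\ell$, choose an adjacent symmetric curve $y$ by Lemma \ref{symmetric}(2), and choose $f\in G_{x_\ell}$ by Lemma \ref{rigid}. Put $x_{\ell+1}=f^N(y)$. This is a symmetric curve adjacent to $x_\ell$. Since $x_\ell$ is tame, we can take $N$ so large that
$$d_{x_\ell}(x_{\ell+1},z)>\max\{\theta,3\ell+6\}\qquad\text{for all }z\in D(V_1).$$
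Lemma \ref{through} gives $d(x_{\ell+1},D(V_1))=\ell+1$. By \eqref{beh} we have $d_{x_{\ell+1}}(x_\ell,z)\le\theta$ for all $z\in D(V_1)$, so $x_{\ell+1}$ is tame.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
Put $V_-=V_1$, and let $x=x_{n-1}$ be given by Lemma \ref{chain}. Both $x_1$ and $x$ are symmetric, so there is $\varphi$ in the normalizer of $A$ with $\varphi(x_1)=x$. Put $W_k=\varphi V_k$. By Proposition \ref{base},
$$a\in\Gamma(W_0),\qquad a\notin\Gamma(W_k)\ \text{ for }k\ne0,\qquad a\notin\Gamma_-.$$
By Lemma \ref{first} we have $d(x,D(W_k))=1$, and the sets $\pi_x(D(W_k))$ lie in a bounded set independent of $k$.

Choose $f\in G_x$ by Lemma \ref{rigid}, and a point $o\in axis(f)$. Take $P\ge n$ such that $\pi_x(D_-)$ and all the $\pi_x(D(W_k))$ lie within distance $P$ of $o$. By Lemma \ref{conditionb}, the hypotheses of Lemma \ref{wander} hold for $V_-$ and for every $W_k$ with $k\ne0$. Fix
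$$R>\max\{R_0,\,P+3n+3\},$$
write $U^\pm=U^\pm_R$, and choose $N$ as in (P3). Define
$$V_+=f^NW_0,\qquad\gamma=f^N\varphi(c).$$
Then $T_\gamma^kV_+=f^NW_k$. Since $R>P$, the set $D(W_k)$ misses $U^-\cup\{x\}$. Hence
\begin{equation}\label{inside}
D_+(k)\subset U^+\qquad\text{for all }k.
\end{equation}

(1) We have $d(D_+(k),x)=1$ and $d(x,D_-)=n-1$. By \eqref{inside}, every $y\in D_+(k)$ and $z\in D_-$ satisfy $d_x(y,z)>R-P>3n+3$. Lemma \ref{through} gives $d(D_+(k),D_-)=n$.

If $h\in\Gamma_+(k)\cap\Gamma_-$, then $h$ preserves $D_+(k)$, so $hU^+$ meets $U^+$ by \eqref{inside}. Lemma \ref{wander}, applied to $V_-$, gives $h\in Z$. Conversely, $Z$ lies in every handlebody subgroup.

(2) Since $f$ commutes with $a$, we have $a\in\Gamma_+$. By Proposition \ref{base},
$$\langle\Gamma_+,\Gamma_-\rangle\supset\langle a,\Gamma(V_1)\rangle=G.$$

(3) Let $k\ne0$. By (P3), the sets $U^+$ and $f^NU^-$ together contain all curves other than $x$. Consider the disjoint sets
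$$X_1=U^+-f^NU^-,\qquad X_2=f^NU^--U^+.$$
By Lemma \ref{wander} for $V_-$, every element of $\Gamma_--Z$ sends $U^+$ into the complement of $U^+\cup\{x\}$, which is $X_2$. Now apply the same lemma to $W_k$ and $U^-$, and conjugate by $f^N$. We find that every element of $\Gamma_+(k)-Z$ sends $f^NU^-$ into the complement of $f^NU^-\cup\{x\}$, which is $X_1$.

In particular $X_1$ and $X_2$ are non-empty, $\Gamma_--Z$ sends $X_1$ into $X_2$, and $\Gamma_+(k)-Z$ sends $X_2$ into $X_1$. The center acts trivially on curves, and both handlebody subgroups are infinite. By the ping-pong lemma, $\Gamma_+(k)/Z$ and $\Gamma_-/Z$ generate their free product in $G/Z$. So the kernel of $\Gamma_+(k)*_Z\Gamma_-\to G$ is contained in $Z$, and is therefore trivial.
\end{proof}

\begin{remark}\rm
For fixed $g$ and $n$ the construction gives infinitely many splittings up to homeomorphism. Indeed, given a splitting, take the supremum of
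$$\min\{d_x(y,z)\mid y\in D_+,\ z\in D_-\}$$
over all non-separating $x\notin D_+\cup D_-$. It is finite, because $d_x(y,z)$ is bounded in terms of the intersection number of $y$ and $z$. In our examples it tends to infinity with $N$.
\end{remark}

\begin{remark}\rm
In any finite quotient of $G$, some power $T_\gamma^k$ with $k\ne0$ is trivial. So the image of the gluing map in a given finite quotient does not decide Question \ref{question} either, even when the genus, the distance and the intersection are known.
\end{remark}

\section{Splittings of distance at most one}

We finish by showing that the hypothesis $n\ge2$ cannot be weakened. Part (1) below was observed by Namazi \cite{N}.

\begin{prop}\label{low}
Let $V_+\cup_SV_-$ be a Heegaard splitting of genus at least two.
\begin{enumerate}[(1)]
\item If $d(D_+,D_-)\le1$, then $\Gamma_+\cap\Gamma_-$ is infinite.
\item If $d(D_+,D_-)=1$, then the map $\Gamma_+*_{\Gamma_+\cap\Gamma_-}\Gamma_-\to G$ is not injective.
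\end{enumerate}
\end{prop}

\begin{proof}
At distance $0$, the twist about a common meridian lies in both groups. So assume the distance is $1$, and choose disjoint meridians $z_\pm\in D_\pm$.

(1) Let $w$ be a band sum of $z_+$ and $z_-$. It is essential because $z_+\ne z_-$. The curves $w$ and $z_\mp$ cobound an annulus in $V_\pm$, and twisting along this annulus gives $T_wT_{z_\mp}^{-1}\in\Gamma_\pm$. So the multitwist $T_wT_{z_+}^{-1}T_{z_-}^{-1}$, which has infinite order, lies in both groups.

(2) There is no common meridian. By Theorem \ref{twist}, $T_{z_+}\in\Gamma_+-\Gamma_-$ and $T_{z_-}\in\Gamma_--\Gamma_+$. Their commutator is a reduced word of length four in the amalgam, and it is trivial in $G$.
\end{proof}

\end{document}
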